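\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Fix}{Fix}

\title[Characterising $\Sph^3$ among homology spheres]{A short proof of the characterisation of $\Sph^3$ among homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Boileau, Paoluzzi and Zimmermann: the only integral homology $3$--sphere which is a cyclic branched cover of a knot in $\Sph^3$ for four different odd prime orders is $\Sph^3$. The original proof makes the covering transformations commute on the whole manifold. We replace that construction by an innermost torus argument, which involves only one piece of the JSJ decomposition at a time.
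\end{abstract}

\maketitle

\section{Introduction}

The quotient of $\Sph^3$ by a rotation of finite order about a great circle is again $\Sph^3$. Following Boileau, Paoluzzi and Zimmermann \cite{BPZ}, a periodic diffeomorphism $\psi$ of a $3$--manifold $M$ is said to have \emph{trivial quotient} when the orbit space $M/\psi$ is homeomorphic to $\Sph^3$. The purpose of this note is to simplify the proof of their main result. \emph{Homology sphere} will always mean integral homology $3$--sphere.

\begin{Theorem}[{\cite[Theorem 1]{BPZ}}]\label{thm:main}
A homology sphere $M$ is homeomorphic to $\Sph^3$ if and only if four different odd primes occur as orders of periodic diffeomorphisms of $M$ with trivial quotient.
\end{Theorem}

Three primes are not enough, as the Brieskorn spheres $\Sigma(p,q,r)$ show. For arbitrary closed orientable $3$--manifolds seven primes suffice, by work of Boileau, Franchi, Mecchia, Paoluzzi and Zimmermann \cite{BFMPZ} based on the classification of finite simple groups. See Paoluzzi \cite{Pao} for a recent survey.

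A \emph{rotation} is an orientation-preserving periodic diffeomorphism whose fixed-point set is a circle, called its \emph{axis}. By Smith theory, a diffeomorphism $\psi$ of odd prime order of a homology sphere $M$ either acts freely or is a rotation. If it has trivial quotient it cannot act freely, so $M\to M/\psi=\Sph^3$ is a cyclic cover branched along a knot $K_\psi$. Four rotations with trivial quotients and different odd prime orders will be called an \emph{admissible quadruple}.

An irreducible homology sphere $M$ is cut by its JSJ tori into \emph{pieces}; if there are no tori, $M$ is the only piece. Each of these tori separates $M$, and we call the closures of its two sides \emph{branches}. The \emph{branches at} a piece $V$ are the closures of the components of $M\setminus V$.

In the next two statements, $M\neq\Sph^3$ is an irreducible homology sphere and $\psi_1,\dots,\psi_4$ is an admissible quadruple which preserves the JSJ decomposition and a piece $V$. The first statement is the key to the proof.

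\begin{Proposition}\label{prop:axes}
Assume that the $\psi_i$ commute on $V$. Then, among any three of them, there are two whose axes lie in the same branch at $V$, a branch which is invariant under all four rotations. In particular $V\neq M$.
\end{Proposition}

\begin{Proposition}\label{prop:piece}
The $\psi_i$ can be made to commute on $V$ by conjugating each of them by a diffeomorphism of $M$ which preserves the JSJ decomposition and $V$. If some component of $\partial V$ is invariant under all the $\psi_i$, the conjugating diffeomorphisms can be chosen to preserve every piece.
\end{Proposition}

Together they show that an invariant branch containing two of the axes exists, and that it always contains a smaller one. This is absurd.

The proof in \cite{BPZ} instead conjugates the rotations until they commute on all of $M$, by extending and gluing actions along the JSJ tree. It also uses a structure theorem for groups of odd order acting on homology spheres, a list of eight types of Seifert pieces, and a study of periods of knots with unknotted quotient. None of these steps is needed here, and we do not reprove them. The two deep external results are the same in both proofs. One is the orbifold theorem. The other is Mecchia and Zimmermann's list \cite{MZ} of nonsolvable groups acting on homology spheres, which rests on the Gorenstein--Harada theorem.

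Several ingredients come from \cite{BPZ} and are proved again below: the reduction to irreducible manifolds, the use of \cite{MZ} and of a Hall subgroup, the Dehn filling of an invariant piece, commutation at a cusp, and the fact that at most one rotation moves the base of a Seifert piece. Boileau and Paoluzzi \cite[Section 2]{BPa} locate axes in the JSJ tree of a knot exterior and use fillings which preserve trivial quotients. Facts close to Proposition~\ref{prop:finite}(ii) and to the count of axes in Claim~\ref{claim:carter} appear in \cite{BFMPZ,BPZ,MZ}. What seems to be new is Proposition~\ref{prop:axes} with the innermost torus argument, the use of Carter subgroups, and the direct count in Claim~\ref{claim:seifert}.

Section~\ref{s:main} deduces Theorem~\ref{thm:main} from the two propositions. Section~\ref{s:finite} deals with rotations lying in a finite group. Proposition~\ref{prop:axes} is proved in Section~\ref{s:branches}, and Proposition~\ref{prop:piece} in Section~\ref{s:pieces}.

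\section{Proof of Theorem \ref{thm:main}}\label{s:main}

Here we take Propositions~\ref{prop:axes} and~\ref{prop:piece} for granted. Orthogonal rotations provide an admissible quadruple on $\Sph^3$. Suppose, for a contradiction, that a homology sphere $M\neq\Sph^3$ has an admissible quadruple $\psi_1,\dots,\psi_4$.

\begin{Claim}
Every prime summand $N\neq\Sph^3$ of $M$ has an admissible quadruple.
\end{Claim}

\begin{proof}
Let $p$ be the order of $\psi_i$. The decomposition of $K_{\psi_i}$ into prime knots expresses $M$ as the connected sum of their $p$--fold cyclic branched covers. These covers are prime by the equivariant sphere theorem \cite{MSY}; see \cite[Lemma 1]{Pao}. By uniqueness of the prime decomposition, $N$ is one of them.
\end{proof}

Such a summand is an irreducible homology sphere, so we may suppose that $M$ is irreducible. After conjugation, each $\psi_i$ preserves the JSJ decomposition (see Meeks and Scott \cite{MS}). The dual graph is a finite tree. Its centre is a vertex or an edge, and is fixed pointwise by every automorphism of odd order. Some piece is therefore invariant under all the $\psi_i$. Applying Propositions~\ref{prop:piece} and~\ref{prop:axes} to this piece we obtain, after a further conjugation, a branch $W$ such that
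\begin{equation}\tag{$*$}
\text{$W$ is invariant under all four rotations and contains the axes of two of them.}
\end{equation}

Choose a branch $W$ which is minimal with this property, and suppose that it contains the axes of $\psi_1$ and $\psi_2$. The torus $\partial W$ and the piece $V\subset W$ adjacent to it are invariant under all the $\psi_i$. By Proposition~\ref{prop:piece} we can make the rotations commute on $V$, conjugating only by diffeomorphisms which preserve every piece. This does not change the set of branches satisfying $(*)$.

Now Proposition~\ref{prop:axes}, applied to $\psi_1,\psi_2,\psi_3$, gives a branch $W'$ at $V$ which satisfies $(*)$ and contains the axis of $\psi_1$ or of $\psi_2$. Thus $W'$ is not the closure of $M\setminus W$. All the other branches at $V$ are properly contained in $W$, and this contradicts the choice of $W$. \qed

\section{Rotations in a finite group}\label{s:finite}

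In this section $G$ is a finite group of orientation-preserving diffeomorphisms of a homology sphere $N$, which is allowed to be $\Sph^3$. We begin with two standard remarks about a rotation $\psi\in G$ of odd prime order.

\begin{Remark}\label{rem:centraliser}
For a $G$--invariant metric, $\Fix(\psi)$ is a closed geodesic. An element of $G$ which preserves this geodesic and its orientation is determined by its action on the normal bundle. That action is a parallel translation followed by a rotation of the normal planes through a constant angle. Hence these elements form a subgroup of $S^1\times S^1$. This subgroup is the centraliser $C_G(\psi)$, because an element which reverses the axis conjugates $\psi$ to $\psi^{-1}\ne\psi$.
\end{Remark}

\begin{Remark}\label{rem:descend}
Suppose that $\psi$ has trivial quotient, and let $\rho\in C_G(\psi)\setminus\langle\psi\rangle$ be a rotation of odd prime order. It induces a rotation $\bar\rho$ of $N/\psi=\Sph^3$. The circle $\Fix(\rho)$ is $\psi$--invariant, and its image is a circle contained in the circle $\Fix(\bar\rho)$. So $\Fix(\rho)$ is the full preimage of $\Fix(\bar\rho)$.
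\end{Remark}

\begin{Proposition}\label{prop:finite}
Let $\psi_1,\dots,\psi_4\in G$ be an admissible quadruple.

{\rm (i)} Suitable conjugates of the $\psi_i$ in $G$ commute.

{\rm (ii)} If the $\psi_i$ commute, then among any three of them two have the same axis.
\end{Proposition}

\begin{proof}
\textbf{Part (i)}\quad By \cite[Theorem 2]{MZ}, a nonsolvable finite group of orientation-preserving diffeomorphisms of a homology sphere is isomorphic to
\[
\A_5,\qquad \A_5\times\Z/2,\qquad \A_5^*\times_{\Z/2}\A_5^*\qquad\text{or}\qquad \A_5^*\times_{\Z/2}C .
\]
Here $\A_5$ is the alternating group, $\A_5^*=SL_2(5)$, the group $C$ is solvable, and the last two products are central products. In these groups an element of prime order at least $7$ can only lie in $C$, and then it centralises $\A_5^*$. One of the $\psi_i$ has order at least $7$, and its centraliser is abelian by Remark~\ref{rem:centraliser}. Hence $G$ is solvable.

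By Hall's theorem \cite{Ha}, $G$ has a subgroup $H$ of odd order whose index is a power of $2$. By Sylow's theorem we can conjugate each $\psi_i$ into $H$.

\begin{Claim}\label{claim:carter}
For $\psi=\psi_i$, the abelian group $A=C_H(\psi)$ is its own normaliser in $H$.
\end{Claim}

\begin{proof}
Let $p$ be the order of $\psi$. By Remark~\ref{rem:centraliser}, the elements of order $p$ of $A$ generate a group of order at most $p^2$. Those outside $\langle\psi\rangle$ therefore all generate the same subgroup of $A/\langle\psi\rangle$. By Remark~\ref{rem:descend}, the rotations of order $p$ in $A$ have at most one axis besides $\Fix(\psi)$. The normaliser of $A$ in $H$ permutes these one or two axes. Having odd order, it preserves $\Fix(\psi)$ and its orientation, so it centralises $\psi$.
\end{proof}

Carter's theorem \cite{Ca} states that the self-normalising nilpotent subgroups of a finite solvable group are all conjugate. So the abelian group $C_H(\psi_1)$ contains a conjugate of each $\psi_i$.

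\textbf{Part (ii)}\quad Consider for instance $\psi_1,\psi_2,\psi_3$. They induce rotations of $N/\psi_4=\Sph^3$ which generate a cyclic group. By the orbifold theorem, a nonfree orientation-preserving finite group action on $\Sph^3$ is conjugate to an orthogonal one \cite{BLP}. A cyclic subgroup of $SO(4)$ rotates two orthogonal planes, and the unit circles of these planes are the only possible axes of its elements. Two of the induced rotations thus share their axis, and Remark~\ref{rem:descend} gives the conclusion.
\end{proof}

\section{Branches and Dehn fillings}\label{s:branches}

Let a torus $T$ split a homology sphere into two sides $X$ and $X'$. By Mayer--Vietoris and duality, $H_1(T)\cong H_1(X)\oplus H_1(X')$, and both summands are infinite cyclic. So exactly one slope on $T$ is null-homologous in $X$; we call it the \emph{null slope} of $X$. The null slopes of $X$ and $X'$ form a basis of $H_1(T)$.

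If we replace $X$ by a solid torus whose meridian is the null slope of $X$, we get another homology sphere. \emph{If we started with $\Sph^3$, we get $\Sph^3$ again.} Indeed, by Alexander's theorem one side of $T$ is then a solid torus. If it is $X$, nothing changes. If it is $X'$, the result is a union of two solid tori whose meridians meet once. This is the simplest case of Fox's re-embedding theorem \cite{Fo}.

Let now $V$ be a piece of an irreducible homology sphere $M$. Denote by $\widehat V$ the homology sphere obtained by replacing all the branches at $V$ in this way. A finite group of orientation-preserving diffeomorphisms of $V$ which permutes the filling slopes extends to $\widehat V$: choose an invariant flat metric on $\partial V$, and cone off each closed geodesic having a filling slope. Note that a diffeomorphism of $M$ which preserves $V$ does permute these slopes.

\begin{Lemma}\label{lem:branches}
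Let $\psi$ be a rotation of $M$ of odd prime order $p$, with trivial quotient, which preserves the JSJ decomposition.

{\rm (i)} On an invariant JSJ torus, with any invariant flat metric, $\psi$ acts as a nontrivial translation. In particular $\Fix(\psi)$ misses the JSJ tori.

{\rm (ii)} If $Y\neq M$ is a connected invariant union of pieces containing $\Fix(\psi)$, then $Y/\psi$ has compressible boundary.

{\rm (iii)} If a branch $W$ at an invariant piece $V$ contains $\Fix(\psi)$, then $W/\psi$ is a solid torus whose meridian does not lift to a closed curve in $\partial W$.

{\rm (iv)} For an invariant piece $V$, the extension $\widehat\psi$ of $\psi|_V$ to $\widehat V$ is a rotation with trivial quotient. Its axis is $\Fix(\psi)$ if $\Fix(\psi)\subset V$. Otherwise it is the core of the solid torus replacing the branch which contains $\Fix(\psi)$.
\end{Lemma}

\begin{proof}
(i) Having odd order, $\psi$ preserves both sides of an invariant torus $T$, and their oriented null slopes. It thus acts trivially on $H_1(T)$, so it is a translation. The translation is nontrivial because $\Fix(\psi)$ is a circle.

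(ii) The closure of each component of $\Sph^3\setminus(Y/\psi)$ is covered, without branching, by a branch of $M$. It therefore has incompressible boundary. If $Y/\psi$ had incompressible boundary too, $\Sph^3$ would contain an incompressible torus.

(iii) The branch $W$ is invariant. By (ii), the submanifold $W/\psi$ of $\Sph^3$ is bounded by a torus which compresses in it, so it is a solid torus. The homomorphism $H_1(\Sph^3\setminus K_\psi)\to\Z/p$ which defines the cover is nonzero on $H_1(\partial W/\psi)$, since $\partial W$ is connected. It vanishes on the null slope of the side which misses $K_\psi$. Hence it does not vanish on the null slope of $W/\psi$, which is the meridian.

(iv) The null slope of a branch at $V$ projects to a nonzero multiple of the null slope of its image in $M/\psi$. Likewise, each filling solid torus projects to a solid torus in $\widehat V/\widehat\psi$, and its meridian to a nonzero multiple of the meridian. So $\widehat V/\widehat\psi$ is obtained from $M/\psi=\Sph^3$ by successive replacements of the kind described above, and it is $\Sph^3$. In particular $\widehat\psi$ is a rotation. If $\Fix(\psi)\subset V$, this circle is its axis. Otherwise, let $U$ be the solid torus replacing the branch which contains $\Fix(\psi)$. By (iii) the meridian of $U/\widehat\psi$ does not lift, so $\widehat\psi$ has a fixed point in $U$. By (i) only points of the core can be fixed.
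\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:axes}]
The restrictions of the $\psi_i$ to $V$ generate a finite abelian group, which we extend to $\widehat V$. By Lemma~\ref{lem:branches}(iv), the $\widehat\psi_i$ form an admissible quadruple. By Proposition~\ref{prop:finite}(ii), two of the three given rotations, say $\psi$ and $\varphi$, have extensions with the same axis.

Suppose that this axis is the core of the solid torus replacing a branch $W$. Then $W$ contains $\Fix(\psi)$ and $\Fix(\varphi)$, by Lemma~\ref{lem:branches}(iv). All the $\widehat\psi_i$ commute with $\widehat\psi$ and so preserve its axis. Hence all the $\psi_i$ preserve $W$, as required.

It remains to exclude the case $\Fix(\psi)=\Fix(\varphi)\subset V$. In this case $\varphi$ induces a diffeomorphism $\bar\varphi$ of $V/\psi$, of odd prime order, which fixes $K_\psi$ pointwise. If $V=M$, the solution of the Smith conjecture \cite{MB} shows that $K_\psi$ is trivial. Then $M=\Sph^3$, contrary to hypothesis.

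If $V\neq M$, then $V/\psi$ has compressible boundary by Lemma~\ref{lem:branches}(ii). The equivariant loop theorem of Meeks and Yau \cite{MY} provides a compressing disc $D$ such that $\bar\varphi(D)\cap D=\emptyset$ or $\bar\varphi(D)=D$. In the first case $D$ misses $K_\psi$. In the second case $\bar\varphi$, having odd order, rotates $D$ about a single point, so $D$ meets $K_\psi$ at most once, and transversally. In both cases the preimage of $D$ in $V$ consists of discs whose boundaries are essential in $\partial V$. This is impossible, since JSJ tori are incompressible.
\end{proof}

\section{Geometric pieces}\label{s:pieces}

We now prove Proposition~\ref{prop:piece}. By the orbifold theorem (see Boileau and Porti \cite{BPo}, and also \cite{BLP,MS}), $V$ is hyperbolic or Seifert fibred, and each $\psi_i$ preserves a hyperbolic structure or a Seifert fibration on $V$, respectively. A hyperbolic piece with boundary is regarded as a complete manifold of finite volume, with its cusps cut off along horospherical tori of a fixed small area.

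We may conjugate each $\psi_i|_V$ by any diffeomorphism of $V$ if $V=M$, and by any diffeomorphism isotopic to the identity if $V\neq M$. Indeed, these extend to diffeomorphisms of $M$ preserving every piece. We call such a conjugation an \emph{adjustment}.

\medskip
\noindent\textbf{$V$ is hyperbolic.}\quad
By Mostow--Prasad rigidity, together with Waldhausen's isotopy theorem \cite{Wa} when $V\ne M$, we can adjust the $\psi_i$ so that they are isometries of the same structure.

If they all preserve a component $T$ of $\partial V$, they act on $T$ by translations, by Lemma~\ref{lem:branches}(i). Their commutators are then isometries of $V$ which fix $T$ pointwise, and so are trivial on $V$.

In general, the restrictions $\psi_i|_V$ generate a finite group $G$ of isometries. Every element of $G$ is the restriction of a word in the $\psi_i$, hence of a diffeomorphism of $M$ which preserves the JSJ decomposition and $V$. In particular $G$ extends to $\widehat V$. By Lemma~\ref{lem:branches}(iv) and Proposition~\ref{prop:finite}(i), the $\psi_i|_V$ commute after conjugation by elements of $G$. This settles the hyperbolic case.

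\medskip
\noindent\textbf{$V$ is Seifert fibred.}\quad
Here adjustments alone will suffice. Let $B$ be the base orbifold, and let $\widehat B$ be obtained by capping off its boundary circles with discs. Killing the regular fibre and the fundamental groups of the branches at $V$ maps $\pi_1(M)$ onto the orbifold group of $\widehat B$, which is therefore perfect. So $\widehat B$ is a sphere whose cone points have pairwise coprime orders. Moreover $B$ has at least three cone points and boundary circles in total, since $V$ is not $\Sph^3$, a solid torus or $T^2\times[0,1]$.

It follows that the fibration is unique up to diffeomorphism, and up to isotopy if $V\neq M$ (see Jaco \cite[Chapter VI]{Ja}). After adjustment, all the $\psi_i$ preserve the same fibration. As they have odd order, they also preserve an orientation of the fibres. Running along each fibre at constant speed, for a $\psi_i$--invariant metric, defines a circle action which commutes with $\psi_i$ and is free on the regular fibres. Since metrics form a convex set, these four actions are deformations of one another, hence conjugate by isotopies (Palais and Stewart \cite{PS}). After a last adjustment, all the $\psi_i$ commute with the same circle action on $V$.

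\begin{Claim}\label{claim:seifert}
If $\psi=\psi_i$ has order $p$ and acts nontrivially on $B$, then $V$ has $p$ or $p+1$ boundary components.
\end{Claim}

\begin{proof}
The induced periodic map of the sphere $\widehat B$ has exactly two fixed points. It fixes each cone point, because their orders are different. So it must move some boundary circle of $B$. Put $Y=V$ if $\Fix(\psi)\subset V$, and $Y=V\cup W$ if $\Fix(\psi)$ lies in the branch $W$ at $V$. Then $\partial Y$ contains an orbit of $p$ tori.

The circle action descends to a Seifert fibration of $V/\psi$. If $Y=V\cup W$, then $\psi$ acts freely on the boundary circle of $B$ corresponding to $\partial W$, so the fibres in $\partial W/\psi$ lift to closed curves. By Lemma~\ref{lem:branches}(iii) they are not meridians of the solid torus $W/\psi$, and the fibration extends over it. In both cases $Y/\psi$ is thus Seifert fibred. Its boundary is compressible by Lemma~\ref{lem:branches}(ii), so it is a solid torus. Hence $\partial Y$ is a single orbit of $p$ tori.
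\end{proof}

The sets $\{p,p+1\}$ are disjoint for different odd $p$, so at least three of the $\psi_i$ act trivially on $B$. On the connected dense union of the regular fibres, such a rotation has the form $x\mapsto a(x)\cdot x$, where $a(x)\in S^1$ is a $p$th root of unity depending continuously on $x$. So $a$ is constant, and the rotation belongs to the circle action. Since this action commutes with the remaining rotation, all four commute on $V$. Proposition~\ref{prop:piece} is proved, and with it Theorem~\ref{thm:main}. \qed

\end{document}
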